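\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}

\newcommand\R{\mathbb{R}}
\newcommand\G{\mathcal{G}}
\newcommand\U{\mathcal{U}}
\newcommand\eps{\varepsilon}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}

\numberwithin{equation}{section}
\numberwithin{theorem}{section}

\begin{document}

\title[Diffusion waves without compactness]
{Diffusion waves in a one-dimensional aggregation model:
a proof without compactness}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We consider the equation $u_t=u_{xx}-(u(K'*u))_x$ on the line, with an
arbitrary kernel $K'\in L^1(\R)$. Karch and Suzuki proved that its decaying
solutions approach a multiple of the heat kernel if $\int K'=0$, and a
self-similar solution of the viscous Burgers equation otherwise. We give a
short, direct proof of their theorem. The Hopf--Cole substitution, applied to
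the nonlocal equation itself, leads to a heat equation with a negligible
source. A single estimate of the Duhamel integral then covers both cases and
all $L^p$-norms, $1\le p\le\infty$.
\end{abstract}

\maketitle

\section{Introduction}

This note concerns the shape, for large $t$, of solutions to the Cauchy problem
\begin{align}
&u_t=u_{xx}-\big(u(K'*u)\big)_x, \qquad x\in\R,\ t>0, \label{eq}\\
&u(x,0)=u_0(x), \qquad x\in\R, \label{ini}
\end{align}
with an integrable kernel $K'$ and an integrable datum $u_0$. One thinks of $u$
as the density of a population which diffuses and is carried by its own
velocity field $K'*u$. The choice $K(x)=e^{-|x|}/2$ gives the
parabolic-elliptic model of chemotaxis. If $K'$ is formally replaced by
$A\delta_0$, where $\delta_0$ is the Dirac measure, we obtain the viscous
Burgers equation
\begin{equation}\label{burgers}
U_t=U_{xx}-A(U^2)_x .
\end{equation}

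The main theorem of Karch and Suzuki \cite[Theorem~2.5]{KS} justifies this
replacement, with $A=\int_\R K'\,dx$, as $t\to\infty$. It says that a solution
of \eqref{eq}--\eqref{ini} which decays as fast as the heat kernel approaches
the self-similar solution of \eqref{burgers} with the same mass. Their proof
passes to the limit in the family $\lambda u(\lambda x,\lambda^2t)$.
Compactness of this family comes from a gradient bound (obtained with the
singular Gronwall lemma), the Aubin--Simon theorem, and an estimate of tails.
The limit is identified by finding its initial trace and invoking a uniqueness
theorem for \eqref{burgers} with a measure as the datum \cite{EVZ}. A further
interpolation gives the convergence in $L^\infty$.

Later works treat even potentials $K$ in any dimension. Ca\~nizo, Carrillo and
Schonbek \cite{CCS} obtained rates of convergence to the heat kernel under
smallness conditions, both from the Duhamel formula and by the entropy method.
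For classes of regular potentials, smallness was removed by Carrillo,
G\'omez-Castro, Yao and Zeng \cite{CGYZ}, and a simpler argument of this kind
was recently given by Karch and Soga \cite{KSo}. These papers also prove the
decay of solutions, which in \cite[Theorem~2.5]{KS} is a hypothesis. However,
an even $K$ has $A=0$, so they do not reach the case where the nonlinear term
survives in the limit. We know of no proof of the full theorem other than the
original one.

Here, we prove the theorem directly, using only Young's and H\"older's
inequalities and dominated convergence for the estimates. We put
\[
w=u\,\exp\Big(-A\int_{-\infty}^x u\,dy\Big)
\]
and observe that $w_t=w_{xx}-R_x$ with $R=w\,(K'*u-Au)$. The factor $K'*u-Au$
tends to zero in $L^1(\R)$. Therefore $w$ behaves like a multiple of the heat
kernel, and it remains to express $u$ through $w$.

The substitution is that of Hopf \cite{H} and Cole \cite{C}. For the Burgers
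equation itself, where $R=0$, this way of finding the asymptotics is classical;
see \cite[Sec.~2.3]{Z}. It is also a known device to apply the substitution to
a perturbation of \eqref{burgers} and to estimate the remainder. See
\cite{ABS,HN} for dispersive perturbations and \cite{IS,dR} for
reaction-diffusion systems. Our contribution is the observation that this
device applies to \eqref{eq} with a merely integrable kernel, and that it needs
no estimate of derivatives of $u$.

\subsection*{Notation}
We write $\|\cdot\|_p$ for the norm of $L^p(\R)$, $*$ for convolution in $x$,
and $D_hf=f(\cdot-h)-f$. The letter $C$ stands for constants which may depend
on $K'$, on the solution, and on the exponents involved, but not on
$x,t,s,h,\eps$. The heat kernel $\G(x,t)=(4\pi t)^{-1/2}e^{-x^2/(4t)}$
satisfies $\|\partial_x^k\G(t)\|_1=C_kt^{-k/2}$ and, by Young's inequality,
\begin{equation}\label{heat}
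\|\G_x(t)*f\|_p\le Ct^{-\frac12-\frac12\left(\frac1r-\frac1p\right)}\|f\|_r,
\qquad 1\le r\le p\le\infty .
\end{equation}

\section{Results and comments}

By a \emph{solution} of \eqref{eq}--\eqref{ini} we mean a function
$u\in C([0,\infty),L^1(\R)\cap L^2(\R))$ such that
\begin{equation}\label{duhamel}
u(t)=\G(t)*u_0-\int_0^t\G_x(t-s)*F(s)\,ds,\qquad\text{where } F=u\,(K'*u).
\end{equation}
To describe its asymptotic profile, we introduce the numbers
\[
A=\int_\R K'\,dx,\qquad M=\int_\R u_0\,dx,\qquad m=\int_0^Me^{-Av}\,dv,
\]
and the functions
\begin{equation}\label{wave}
\Theta(x,t)=1-Am\int_{-\infty}^x\G(y,t)\,dy,\qquad
\U_{M,A}=\frac{m\,\G}{\Theta}.
\end{equation}
As $x$ runs over $\R$, the function $\Theta$ goes monotonically from $1$ to
$1-Am=e^{-AM}>0$. In particular, $|\U_{M,A}|\le C\G$.

Formula \eqref{wave} contains both profiles from \cite{KS}.
\begin{itemize}
\item[i.] If $A=0$, then $\U_{M,0}=M\G$.
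\item[ii.] If $A\ne0$, then $\U_{M,A}$ is the \emph{nonlinear diffusion wave},
that is, the self-similar solution of \eqref{burgers} with the datum
$M\delta_0$. Indeed, $\U_{M,A}=-A^{-1}(\log\Theta)_x$ has integral $M$, and
$\U_{M,A}(x,t)=t^{-1/2}\U_{M,A}(x/\sqrt t,1)$. Hence $\U_{M,A}(t)\to M\delta_0$
as $t\to0$. Moreover, $\Theta_t=\Theta_{xx}$ gives
$(\log\Theta)_t=(\log\Theta)_{xx}+((\log\Theta)_x)^2$, and differentiation in
$x$ yields \eqref{burgers}.
\end{itemize}

\begin{theorem}[Convergence to diffusion waves]\label{main}
Let $K'\in L^1(\R)$, and let $u$ be a solution of \eqref{eq}--\eqref{ini} such
that
\begin{equation}\label{decay}
\|u(t)\|_1\le C\quad\text{and}\quad\|u(t)\|_\infty\le Ct^{-1/2}
\qquad\text{for all } t>0.
\end{equation}
Then, for every $p\in[1,\infty]$,
\[
t^{(1-1/p)/2}\,\|u(t)-\U_{M,A}(t)\|_p\to0\qquad\text{as } t\to\infty.
\]
\end{theorem}

\begin{rem}
Theorem \ref{main} contains \cite[Theorem~2.5]{KS}. The solutions considered
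there are nonnegative solutions of \eqref{duhamel} in
$C([0,\infty),L^1(\R)\cap L^q(\R))$ with some $q\ge2$, and they are assumed to
satisfy $\|u(t)\|_p\le Ct^{-(1-1/p)/2}$ for all $p\in[1,\infty]$ and $t>0$.
Condition \eqref{decay} consists of the two endpoint cases of that assumption.
We impose no condition on the sign, size, symmetry, or moments of $u_0$ and
$K'$, and we use no result from \cite{KS}.
\end{rem}

\begin{rem}
In the arXiv version of \cite{KS}, the explicit formula for the wave, printed
after the theorem, has the factor $A$ in the numerator. That factor should read
$-1/(2A)$, and the formula then agrees with \eqref{wave}. The theorem is not
affected, because it defines the wave through equation \eqref{burgers}.
\end{rem}

\section{Reduction to the heat equation}

From now on, $u$ is as in Theorem \ref{main}. By \eqref{decay}, we have
\begin{equation}\label{F}
\|F(s)\|_1\le\|u(s)\|_\infty\|K'\|_1\|u(s)\|_1\le Cs^{-1/2}.
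\end{equation}
We first show that the velocity $K'*u$ becomes local for large times.

\begin{lemma}[Localization of the velocity]\label{lem:local}
The function $\rho(t)=\|K'*u(t)-Au(t)\|_1$ is bounded and tends to zero as
$t\to\infty$.
\end{lemma}

\begin{proof}
The geometric mean of the inequalities
\begin{equation}\label{shift}
\|D_hf\|_1\le2\|f\|_1\qquad\text{and}\qquad\|D_hf\|_1\le|h|\,\|f_x\|_1
\end{equation}
gives $\|D_h\G(t)\|_1\le C|h|^{1/2}t^{-1/4}$ and
$\|D_h\G_x(t)\|_1\le C|h|^{1/2}t^{-3/4}$. We apply $D_h$ to \eqref{duhamel},
letting it act on the heat kernel, and use \eqref{F}:
\[
\|D_hu(t)\|_1\le C|h|^{1/2}\Big(t^{-1/4}+\int_0^t(t-s)^{-3/4}s^{-1/2}\,ds\Big)
=C|h|^{1/2}t^{-1/4}.
\]
Thus $\|D_hu(t)\|_1\to0$ as $t\to\infty$ for each $h$, while
$\|D_hu(t)\|_1\le C$ by \eqref{decay}. Since
\[
\rho(t)=\Big\|\int_\R K'(h)\,D_hu(t)\,dh\Big\|_1
\le\int_\R|K'(h)|\,\|D_hu(t)\|_1\,dh,
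\]
the lemma follows by dominated convergence.
\end{proof}

Next, we define
\begin{equation}\label{def}
V(x,t)=\int_{-\infty}^xu(y,t)\,dy,\qquad w=e^{-AV}u,\qquad
R=e^{-AV}(F-Au^2).
\end{equation}
Since $|V|\le\|u(t)\|_1\le C$, both $e^{AV}$ and $e^{-AV}$ are bounded on
$\R\times[0,\infty)$.

\begin{lemma}[Hopf--Cole substitution]\label{lem:HC}
With $w_0=w(\cdot,0)$, we have
\begin{equation}\label{duhamel:w}
w(t)=\G(t)*w_0-\int_0^t\G_x(t-s)*R(s)\,ds\qquad\text{for all } t>0.
\end{equation}
\end{lemma}

\begin{proof}
Suppose first that $u\in C^1([0,\infty),W^{2,1}(\R))$ and
$F\in C([0,\infty),W^{1,1}(\R))$ are any functions satisfying $u_t=(u_x-F)_x$.
Then $V_t=u_x-F$ and $w_x=e^{-AV}(u_x-Au^2)$, so that
\[
w_t=\big(e^{-AV}V_x\big)_t=\big(e^{-AV}V_t\big)_x
=\big(e^{-AV}(u_x-F)\big)_x=w_{xx}-R_x .
\]
The Duhamel formula for this heat equation is \eqref{duhamel:w}.

For the solution $u$ from Theorem \ref{main}, we put $u^\eps=\G(\eps)*u$ and
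$F^\eps=\G(\eps)*F$. Convolving \eqref{duhamel} with $\G(\eps)$ replaces its
kernels by the smooth kernels $\G(t+\eps)$ and $\G_x(t-s+\eps)$. As
$F\in C([0,\infty),L^1(\R))$, the pair $(u^\eps,F^\eps)$ has the properties
required above. Hence \eqref{duhamel:w} holds for the functions $w^\eps,R^\eps$
built from this pair by \eqref{def}.

Let $\eps\to0$. For each $s\ge0$, we have $u^\eps(s)\to u(s)$ in $L^1\cap L^2$,
$F^\eps(s)\to F(s)$ in $L^1$, and $V^\eps(s)\to V(s)$ uniformly. Consequently,
$w^\eps(s)\to w(s)$ and $R^\eps(s)\to R(s)$ in $L^1$. Finally,
$\|R^\eps(s)\|_1\le Cs^{-1/2}$ by \eqref{decay} and \eqref{F}, so dominated
convergence gives \eqref{duhamel:w}.
\end{proof}

\section{Large time behavior -- proof of Theorem \ref{main}}

\begin{proof}[Proof of Theorem \ref{main}]
{\it Step 1. Asymptotics of $w$.}
We claim that $z=w-m\G$ satisfies
\begin{equation}\label{z}
t^{(1-1/p)/2}\|z(t)\|_p\to0\quad\text{as } t\to\infty,
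\qquad\text{for every } p\in[1,\infty].
\end{equation}
The function $w_0$ is the $x$-derivative of $\int_0^{V(x,0)}e^{-Av}\,dv$, hence
$\int_\R w_0\,dx=m$. We may therefore rewrite \eqref{duhamel:w} as
\begin{equation}\label{duhamel:z}
z(t)=\int_\R w_0(y)\,D_y\G(t)\,dy-\int_0^t\G_x(t-s)*R(s)\,ds.
\end{equation}
Since $R=e^{-AV}u\,(K'*u-Au)$, the bounds \eqref{decay} give
$\|R(s)\|_1\le Cs^{-1/2}\rho(s)$ and $\|R(s)\|_\infty\le Cs^{-1}$. By
H\"older's inequality,
\begin{equation}\label{R}
\|R(s)\|_r\le Cs^{-1+\frac1{2r}}\rho(s)^{1/r},\qquad 1\le r<\infty.
\end{equation}
Given $p$, we choose $r=\min\{p,3\}$. The exponents in \eqref{heat} and
\eqref{R} then satisfy
\[
a:=\frac12+\frac1{2r}-\frac1{2p}\le\frac23,\qquad
b:=1-\frac1{2r}\le\frac56,\qquad a+b-1=\frac12\Big(1-\frac1p\Big).
\]
We take the $L^p$-norm in \eqref{duhamel:z}, use the self-similar form of $\G$
in the first integral, and substitute $s=t\sigma$ in the second:
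\begin{equation}\label{key}
\begin{split}
t^{(1-1/p)/2}\|z(t)\|_p\le{}&\int_\R|w_0(y)|\,\|D_{y/\sqrt t}\,\G(1)\|_p\,dy\\
&+C\int_0^1(1-\sigma)^{-a}\sigma^{-b}\rho(t\sigma)^{1/r}\,d\sigma .
\end{split}
\end{equation}
Both integrals tend to zero as $t\to\infty$ by dominated convergence. For the
first one, $\|D_h\G(1)\|_p$ is bounded and vanishes as $h\to0$, also when
$p=\infty$. For the second one, we use $a,b<1$ and Lemma \ref{lem:local}. This
proves \eqref{z}.

\smallskip
{\it Step 2. Return to $u$.}
Integrating the identity $(e^{-AV})_x=-Aw$, we obtain
\[
e^{-AV}=1-A\int_{-\infty}^xw\,dy=\Theta-A\int_{-\infty}^xz\,dy .
\]
Since $e^{-AV}u=w$ and $\Theta\,\U_{M,A}=m\G$, it follows that
\[
e^{-AV}(u-\U_{M,A})=z+A\,\U_{M,A}\int_{-\infty}^xz\,dy .
\]
Recalling that $e^{AV}\le C$ and $|\U_{M,A}|\le C\G$, we conclude that
\begin{equation}\label{back}
t^{(1-1/p)/2}\|u(t)-\U_{M,A}(t)\|_p
\le Ct^{(1-1/p)/2}\|z(t)\|_p+C\|z(t)\|_1 .
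\end{equation}
The right-hand side tends to zero by \eqref{z}.
\end{proof}

\begin{rem}
The same proof gives a rate of convergence. Assume, in addition, that
$\int_\R|x|^\alpha(|K'|+|u_0|)\,dx<\infty$ for some $\alpha\in(0,1)$. Combining
the inequalities \eqref{shift} with weights $1-\alpha$ and $\alpha$, we obtain
$\|D_hu(t)\|_1\le C|h|^\alpha t^{-\alpha/2}$ in the proof of
Lemma~\ref{lem:local}, and hence $\rho(t)\le Ct^{-\alpha/2}$. For $p=1$ we have
$r=1$ and $a=b=1/2$, so both integrals in \eqref{key} are at most
$Ct^{-\alpha/2}$. By \eqref{back},
\[
\|u(t)-\U_{M,A}(t)\|_1\le Ct^{-\alpha/2}\qquad\text{for all } t>0.
\]
\end{rem}

\end{document}
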